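\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\LagRel}{\mathrm{LagRel}}
\newcommand{\Kir}{\mathrm{Kir}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\dv}[1]{\langle #1\rangle}

\begin{document}

\title{Three Terminals Suffice:\\ Presenting Black-Boxed Linear Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Electrical circuits are traditionally simplified by local moves, such as combining resistors in series or trading a three-pointed star for a triangle. Baez, Coya and Rebro constructed, for any field $k$, a black-boxing functor that sends a circuit with impedances in $k$ to its behavior. Here we find local moves that generate the kernel of this functor, and we determine exactly how many terminals such moves require. If $k$ has at least four elements, three terminals suffice: any two circuits with the same behavior, planar or not, are related by the classical series, parallel and star--triangle moves, their elementary degenerate cases, and one further law saying that two identical ideal dividers in parallel act as one. The field with three elements requires exactly four terminals, and the field with two elements exactly five. The upper bounds persist when voltage and current sources are added. By contrast, no bounded number of terminals suffices for circuits of positive resistors, inductors and capacitors. The main tools are a calculus of ideal dividers and, for the two exceptional fields, the random-cluster expansion of the Potts model.
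\end{abstract}

\section{Introduction}

In 1899 Kennelly \cite{Ke} observed that three resistors meeting at a node can be replaced by a triangle of resistors without affecting the rest of a circuit. In 1924 Rosen \cite{Ro} extended this to a `star--mesh' transformation that removes a node with any number of neighbors. For circuits of positive resistors drawn in a disc, with terminals on the boundary, Kennelly's transformation is already enough. Colin de Verdi\`ere, Gitler and Vertigan \cite{CGV} and Curtis, Ingerman and Morrow \cite{CIM} showed that two such circuits with the same behavior are related by star--triangle, series and parallel moves and the removal of trivial pieces.

Props let us ask the same question about all linear circuits. Building on work of Baez and Fong \cite{BF}, Baez, Coya and Rebro \cite[Thm.\ 9.4]{BCR} constructed for each field $k$ a morphism of props
\[ \blacksquare \maps \Circ_k \to \LagRel_k . \]
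It sends a circuit whose edges have impedances in $k$ to the Lagrangian relation that the circuit imposes on potentials and currents. The cases used in engineering are $k=\R$ and $k=\R(s)$. Their theorem says that this morphism exists and is determined by its values on generators. It does not say which equations between circuits it imposes.

A good deal is known around this question. Jekel \cite{Je} characterized the possible behaviors over any field, and Cockett, Kalra and Prakash \cite{CKP} studied the resulting prop of `Kirchhoff relations' and gave generators for it, including ideal dividers. Complete presentations are known for the larger props of affine relations \cite{BPSZ} and Lagrangian relations \cite{BCC}. Such calculi can be used to compare circuits \cite{BS}, but the intermediate diagrams need not be circuits. The closest earlier result is due to Cockett, Kalra and Srinivasan \cite{CKS}, who gave a terminating and confluent rewriting system on circuits themselves. It uses star--mesh transformations with arbitrarily many terminals. It also requires the conductances to lie in a \emph{positive} division rig, so that no division by zero occurs, and the authors name the extension to fields, especially finite ones, as a desirable goal.

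We give a complete set of equations over every field, using the fewest possible terminals. Let $n(k)$ be the least $n$ such that equations between circuits with at most $n$ terminals generate the kernel of $\blacksquare$. Our main result, Theorem \ref{thm:main}, shows that
\[
n(k)=\begin{cases} 3 & \text{if } |k|\ge 4,\\ 4 & \text{if } k=\F_3,\\ 5 & \text{if } k=\F_2.\end{cases}
\]
When $|k|\ge4$ the equations are the classical ones together with a single `doubling law'. In particular, all of Rosen's transformations follow from equations with three terminals.

The reason lies in the stars that positivity excludes. A star whose conductances sum to zero cannot be turned into a mesh. It is instead an ideal divider, forcing one potential to be a weighted average of others. If edges can be slid through dividers, we can change variables at an internal node and remove that node by completing the square. Sliding is an equation with four terminals. We derive it from equations with three by introducing a fourth point on the line determined by a divider, and this is possible precisely when $|k|\ge 4$.

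One question remains open. We prove that the doubling law cannot be omitted in characteristic two, but we do not know whether it follows from the classical laws in other characteristics when $|k|\ge4$. The value of $n(k)$ does not depend on the answer.

\subsubsection*{Plan of the paper}

In Section \ref{sec:equations} we list the equations and state the main theorem. In Section \ref{sec:eliminating} we reduce completeness to the star--mesh laws, and in Section \ref{sec:dividers} we reduce these to the sliding law. This already gives the upper bounds for $\F_2$ and $\F_3$. In Section \ref{sec:three} we derive sliding from equations with three terminals over all other fields. Section \ref{sec:lower} proves the lower bounds, including the unbounded one for $RLC$ circuits. Section \ref{sec:sources} adds voltage and current sources, and Appendix \ref{sec:char2} treats the doubling law in characteristic two.

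\section{Equations between circuits}
\label{sec:equations}

Fix a field $k$. A morphism $m\to n$ in $\Circ_k$, or \define{circuit}, is a finite directed graph with node set $V$, an \define{impedance} in $k$ on each edge, and a map $\tau\maps T\to V$ from the set $T=m+n$, all taken up to isomorphism \cite[Sec.\ 2]{BCR}. We call the elements of $T$ \define{terminals}, the nodes in $\tau(T)$ \define{boundary nodes}, and the other nodes \define{internal}. An edge of impedance $Z\ne0$ has \define{conductance} $1/Z$.

Each terminal $t$ has a potential $\phi_t$ and a current $I_t$. Put $J_t=I_t$ at outputs and $J_t=-I_t$ at inputs. The \define{behavior} $\blacksquare(N)$ of a circuit is then a subspace of $k^T\oplus k^T$ that is Lagrangian for the form $\phi\cdot J'-\phi'\cdot J$. To compute it, contract the edges of impedance zero, identify each node with a basis vector of $k^V$, and form the \define{Laplacian}
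\[ \Lambda=\sum_{e\maps x\to y} c_e\,(x-y)(x-y)^{\mathsf T}, \]
where $c_e$ is the conductance of $e$. The laws of Ohm and Kirchhoff, which define $\blacksquare$ on generators, give
\begin{equation}\label{eq:behavior}
\blacksquare(N)=\Big\{(\psi\circ\tau,\,J):\ \psi\in k^V,\ \ \Lambda\psi=\sum_{t\in T}J_t\,\tau(t)\Big\}.
\end{equation}

\begin{definition}
A \define{congruence} on a prop is an equivalence relation on each homset, compatible with composition and tensoring. An equation between circuits is \define{valid} if its two sides have the same behavior. The valid equations form a congruence, the \define{kernel} of $\blacksquare$. A set of equations is \define{complete} if the congruence it generates is this kernel.
\end{definition}

Write $C[M]$ for the result of gluing the terminals of $M$ to nodes of a surrounding circuit $C$; several terminals may be glued to one node. Since $\Circ_k$ contains all cospans of finite sets, these gluings are exactly the operations obtained by composing and tensoring with fixed circuits. Thus the congruence generated by some equations $M\sim M'$ is the equivalence relation generated by all the replacements $C[M]\sim C[M']$, and the distinction between inputs and outputs plays no role.

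We therefore give the terminals names and use the following notation:
\begin{itemize}
\item $M+N$ is obtained by gluing the terminals of $M$ and $N$ that have the same name. These remain terminals, so potentials are shared and currents add.
\item $\exists v\,N$ is obtained by removing $v$ from the set of terminals, keeping its node.
\item $a[x,y]$ is an edge of conductance $a$ from $x$ to $y$, or no edge if $a=0$. We write $[x,y]$ for $1[x,y]$ and $-a[x,y]$ for $(-a)[x,y]$.
\item $[x=y]$ is a single node carrying the terminals $x$ and $y$.
\item $0$ is a circuit with no edges and one node for each terminal.
\end{itemize}
A terminal named on only one side of an equation is an isolated terminal on the other side. Both $+$ and $\exists$ respect every congruence.

\begin{definition}
The \define{elementary laws} are:
\begin{enumerate}
\item[(E1)] an edge of impedance zero from $x$ to $y$ is equivalent to $[x=y]$;
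\item[(E2)] $a[x,y]\sim a[y,x]$, \quad $a[x,x]\sim 0$, \quad $a[x,y]+b[x,y]\sim(a+b)[x,y]$;
\item[(E3)] $\exists v\,0\sim 0$, so that an isolated internal node may be deleted;
\item[(E4)] $\exists v\,\big(a[v,x]-a[v,y]\big)\sim[x=y]$ for $a\ne0$.
\end{enumerate}
The \define{star--mesh law} with $n$ terminals is
\begin{equation}\tag{S$_n$}
\exists v\,\sum_{i=1}^n a_i[v,x_i]\ \sim\ \sum_{i<j}\frac{a_ia_j}{\sigma}[x_i,x_j]
\qquad\text{whenever } \sigma=a_1+\dots+a_n\ne0 .
\end{equation}
The \define{doubling law} says that for nonzero $a,b$ with $a+b=1$, the star
$S=\exists w\,\big(a[w,x]+b[w,y]-[w,z]\big)$ satisfies
\begin{equation}\tag{D}
S+S\ \sim\ S+ab[x,y].
\end{equation}
\end{definition}

Since some $a_i$ may vanish, (S$_n$) includes the star--mesh laws with fewer terminals. In particular (S$_3$) consists of the star--triangle law, the series law and the deletion of a dangling edge. Law (E4) is the series law for two opposite impedances. The doubling law looks like this:
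\[
\begin{tikzpicture}[baseline=0,scale=.9,font=\footnotesize]
\coordinate (x) at (-1.8,0); \coordinate (y) at (0,0); \coordinate (z) at (1.8,0);
\coordinate (u) at (0,1.1); \coordinate (d) at (0,-1.1);
\draw (u)--node[above left]{$a$}(x) (u)--node[left]{$b$}(y) (u)--node[above right]{$-1$}(z);
\draw (d)--node[below left]{$a$}(x) (d)--node[left]{$b$}(y) (d)--node[below right]{$-1$}(z);
\fill (x) circle(2pt) node[left]{$x$} (y) circle(2pt) node[right]{$y$} (z) circle(2pt) node[right]{$z$};
\draw[fill=white] (u) circle(2pt) (d) circle(2pt);
\end{tikzpicture}
\quad\sim\quad
\begin{tikzpicture}[baseline=0,scale=.9,font=\footnotesize]
\coordinate (x) at (-1.8,0); \coordinate (y) at (0,0); \coordinate (z) at (1.8,0);
\coordinate (u) at (0,1.1);
\draw (u)--node[above left]{$a$}(x) (u)--node[left]{$b$}(y) (u)--node[above right]{$-1$}(z);
\draw (x)--node[below]{$ab$}(y);
\fill (x) circle(2pt) node[left]{$x$} (y) circle(2pt) node[right]{$y$} (z) circle(2pt) node[right]{$z$};
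\draw[fill=white] (u) circle(2pt);
\end{tikzpicture}
\]

\begin{theorem}\label{thm:main}
For any field $k$, the elementary laws together with the following laws form a complete set of equations for $\blacksquare\maps\Circ_k\to\LagRel_k$:
\begin{enumerate}
\item \textup{(S$_3$)} and \textup{(D)}, if $|k|\ge4$;
\item \textup{(S$_4$)}, if $k=\F_3$;
\item \textup{(S$_5$)}, if $k=\F_2$.
\end{enumerate}
These equations have at most $3$, $4$ and $5$ terminals respectively. In each case the set of all valid equations with fewer terminals is not complete.
\end{theorem}

Completeness is proved in Sections \ref{sec:eliminating}--\ref{sec:three}, and the last assertion in Section \ref{sec:lower}.

\section{Eliminating internal nodes}
\label{sec:eliminating}

From here through Section \ref{sec:three}, $\sim$ denotes a congruence containing the elementary laws and (S$_3$).

Modulo (E1) and (E2), a circuit is the same as a triple $(V,\tau,\Lambda)$, where $\Lambda$ is any symmetric matrix whose rows sum to zero. We call such a triple a \define{reduced circuit}, and we reduce circuits without comment. A \define{mesh} is a reduced circuit for which $\tau$ is a bijection. Its behavior is the graph $\{(\phi,\Lambda\phi)\}$ of its Laplacian, so two meshes with the same behavior are equal.

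Suppose an internal node $v$ has at most $n$ neighbors and $\Lambda_{vv}\ne0$. Then (S$_n$) lets us \define{eliminate} $v$, replacing $\Lambda$ by the Schur complement
\[ \Lambda'_{xy}=\Lambda_{xy}-\Lambda_{xv}\Lambda_{vy}/\Lambda_{vv}. \]
This amounts to solving for $\psi_v$ in \eqref{eq:behavior}, so (S$_n$) is valid. The elementary laws are also valid by \eqref{eq:behavior}.

For $r\in k^T$, let $N^r$ be obtained from $N$ by attaching an edge of impedance $r_t$ at each terminal $t$ and moving that terminal to the far end. By (E1), (E4) and the series law,
\[ N^0\sim N,\qquad (N^r)^{r'}\sim N^{r+r'} . \]
So the group $k^T$ acts on equivalence classes of circuits, and $M^r\sim N^r$ implies $M\sim N$. If $N$ has behavior $L$, then $N^r$ has behavior
\[ L^r=\{(\phi+\mathrm{diag}(r)J,\,J):\ (\phi,J)\in L\}. \]
The next lemma is a form of the standard fact that a Lagrangian subspace is transverse to some coordinate Lagrangian subspace.

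\begin{lemma}\label{lem:shear}
For any Lagrangian subspace $L\subseteq k^T\oplus k^T$ there is an $r$ such that $L^r$ is the graph $\{(\phi,Y\phi)\}$ of a symmetric matrix $Y$.
\end{lemma}

\begin{proof}
Let the columns of $\binom{A}{B}$ be a basis of $L$. Since $L^r$ is Lagrangian, it suffices to make $\det(A+\mathrm{diag}(r)B)$ nonzero. This polynomial has degree at most one in each variable, so if it has a nonzero coefficient, it is nonzero somewhere on $\{0,1\}^T$.

Let $U\subseteq k^T$ be the space of potentials occurring in $L$, and choose $P\subseteq T$ so that restriction $U\to k^P$ is bijective. The coefficient of $\prod_{t\notin P}r_t$ is the determinant of the map $L\to k^T$ sending $(\phi,J)$ to $(\phi|_P,J|_{T\setminus P})$. An element of its kernel has $\phi=0$, so $J$ is orthogonal to $U$ by isotropy. Since $J$ is supported on $P$, this gives $J=0$.
\end{proof}

Let \define{$\Kir_k$} be the sub-prop of $\LagRel_k$ consisting of the relations on which $\sum_t J_t=0$. The following description of the image is known \cite{Je,CKP}. Together with Theorem \ref{thm:main}, it shows that $\Circ_k$ modulo our equations is isomorphic to $\Kir_k$.

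\begin{proposition}\label{prop:image}
The image of $\blacksquare$ is $\Kir_k$.
\end{proposition}

\begin{proof}
Every behavior lies in $\Kir_k$ by \eqref{eq:behavior}. Conversely, if $L$ lies in $\Kir_k$ then the matrix $Y$ of Lemma \ref{lem:shear} has zero row sums. It is thus the Laplacian of a mesh $N$, and $N^{-r}$ has behavior $L$.
\end{proof}

With positive conductances, internal nodes can simply be eliminated one after another \cite{CKS}. Over a field we need Lemma \ref{lem:shear}, and a way around zero pivots.

\begin{proposition}\label{prop:allstars}
The elementary laws together with \textup{(S$_n$)} for all $n$ are complete.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:shear} and the action of $k^T$, it suffices to show that a circuit whose behavior is the graph of a matrix is equivalent to a mesh. For such a circuit every $\phi\in k^T$ occurs as a potential, so $\tau$ is injective. We show how to decrease the number of internal nodes, if there are any.

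If some internal node has $\Lambda_{vv}\ne0$, eliminate it. Otherwise, suppose two internal nodes $u,v$ are joined by a conductance $c\ne0$. Attach a new internal node $w$ to $u$ by a dangling edge of conductance $1$. Now $\Lambda_{uu}=1$, and eliminating $u$ gives
\[ \Lambda_{vv}=-c^2,\qquad \Lambda_{vw}=-c,\qquad \Lambda_{ww}=0 . \]
Eliminating $v$ then gives $\Lambda_{ww}=1$, so we can eliminate $w$ too.

In the remaining case $\Lambda$ vanishes on all pairs of internal nodes. For an internal node $v$, equation \eqref{eq:behavior} then gives $\sum_t\Lambda_{v,\tau(t)}\phi_t=0$ for every $\phi\in k^T$. So $v$ is isolated, and (E3) deletes it.
\end{proof}

\section{Dividers}
\label{sec:dividers}

It is convenient to let edges end at weighted averages of nodes.

\begin{definition}
A \define{point} is a linear combination of nodes whose coefficients sum to $1$. Its \define{size} is the number of nodes occurring in it with nonzero coefficient. For points $p,q$ and $c\in k$, let $c[p,q]$ be the mesh with Laplacian $c(p-q)(p-q)^{\mathsf T}$.
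\end{definition}

For example, if $\alpha+\beta=1$ then
\begin{equation}\label{eq:fork}
c[w,\alpha x+\beta y]=c\alpha[w,x]+c\beta[w,y]-c\alpha\beta[x,y].
\end{equation}
If $\sigma=\sum a_i\ne0$ and $q=\sum a_ip_i/\sigma$, completing the square gives an identity of Laplacians:
\begin{equation}\label{eq:square}
\sum_i a_i[v,p_i]=\sigma[v,q]+\sum_{i<j}\frac{a_ia_j}{\sigma}[p_i,p_j].
\end{equation}

\begin{definition}
For a point $p$ and a node $z$ not occurring in $p$, the \define{divider} $[z=p]$ is the circuit
\[ \exists w\,\big([w,p]-[w,z]\big). \]
\end{definition}

When $p$ is a node, this agrees with our earlier notation by (E4). In general, the equation at $w$ in \eqref{eq:behavior} constrains the other potentials and leaves $\psi_w$ free, so the behavior of $[z=p]$ is
\begin{equation}\label{eq:divider}
\{(\phi,J):\ \phi\cdot(z-p)=0,\ \ J\in k\,(z-p)\}.
\end{equation}
By \eqref{eq:fork}, the star in the doubling law is $S=[z=p]+ab[x,y]$ with $p=ax+by$. So, given (E2), the doubling law says exactly that
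\begin{equation}\label{eq:idempotent}
[z=p]+[z=p]\sim[z=p]\qquad\text{for all $p$ of size $2$.}
\end{equation}
This is valid by \eqref{eq:divider}.

\begin{lemma}\label{lem:discard}
If $p$ has size at most $3$, and $x$ is either $z$ or a node occurring in $p$, then $\exists x\,[z=p]\sim0$.
\end{lemma}

\begin{proof}
The Laplacian of $[w,p]$ has rank one, so its Schur complements vanish. If $x=z$, delete the dangling edge at $z$ and then eliminate $w$. Otherwise eliminate $x$, whose diagonal entry is the square of its coefficient in $p$, and then delete the dangling edge at $w$. Each eliminated node has at most three neighbors.
\end{proof}

\begin{definition}
The \define{sliding law} for a point $p$ says that for all $c\in k$,
\[ [z=p]+c[z,u]\ \sim\ [z=p]+c[p,u]. \]
\end{definition}

Here $u$ is a further terminal. The instances where $u$ occurs in $p$ follow by gluing terminals. The law is valid by \eqref{eq:divider}: when $\phi\cdot(z-p)=0$, the currents of $c[z,u]$ and $c[p,u]$ differ by a multiple of $z-p$.

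Over $\F_2$ there are no points of size $2$. So for the rest of this section, put $j=3$ if $k=\F_2$ and $j=2$ otherwise.

\begin{proposition}\label{prop:sliding}
The sliding laws for points of size $j$ imply \textup{(S$_n$)} for all $n$.
\end{proposition}

\begin{proof}
Consider a mesh $N=N_0+\sum_u c_u[v,u]$, where no edge of $N_0$ meets $v$. Let $v'$ be a new node, and let $p$ be a point of size $j$ in which $v'$ occurs and $v$ does not. Using Lemma \ref{lem:discard}, sliding each edge at $v$, and using the lemma again, we get
\begin{align*}
\exists v\,N &\sim \exists v\,\exists v'\,\big([v=p]+N\big)\\
&\sim \exists v\,\exists v'\,\Big([v=p]+N_0+\sum_u c_u[p,u]\Big)
\ \sim\ \exists v'\,\Big(N_0+\sum_u c_u[p,u]\Big).
\end{align*}
Rename $v'$ as $v$. We have shown that the class of $\exists v\,N$ is unchanged by substituting for $v$ any point of size $j$ in which $v$ occurs. A substitution acts on Laplacians by $\Lambda\mapsto A\Lambda A^{\mathsf T}$, where the linear map $A$ sends $v$ to that point and fixes the other nodes.

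Composites of these substitutions include $v\mapsto v+\mu(x-y)$ for all $\mu\in k$ and all nodes $x,y\ne v$. Over $\F_2$ this is immediate. Otherwise, for $\lambda\ne0,1$, the substitution $v\mapsto\lambda v+(1-\lambda)x$ followed by $v\mapsto\lambda^{-1}v+(1-\lambda^{-1})y$ gives $\mu=1-\lambda$, and these values generate the additive group of $k$.

Now let $N$ be the star in (S$_n$), written as the right side of \eqref{eq:square} with $p_i=x_i$. The substitution $v\mapsto v+q-x_1$ turns $\sigma[v,q]$ into the dangling edge $\sigma[v,x_1]$ and fixes the other terms. Deleting this edge gives (S$_n$).
\end{proof}

\begin{proposition}\label{prop:small}
The elementary laws together with \textup{(S$_{j+2}$)} are complete.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:allstars} and \ref{prop:sliding}, it suffices to derive the sliding law for $p$ of size $j$ and $c\ne0$. Attach a unit impedance in series at $z$ on both sides, calling the new terminal $z'$. By (E4), the right side becomes the mesh $[z',p]+c[p,u]$. The left side becomes
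\[ \exists z\,\exists w\,\big([z',z]+[w,p]-[w,z]+c[z,u]\big). \]
Here $z$ has three neighbors and $\Lambda_{zz}=c$. After we eliminate it, $w$ has at most $j+2$ neighbors and $\Lambda_{ww}=-1/c$. Eliminating $w$ leaves a mesh. The two meshes have the same behavior, so they are equal, and we can cancel the series impedance.
\end{proof}

This proves the completeness assertions of Theorem \ref{thm:main} for $\F_2$ and $\F_3$.

\section{Three terminals suffice}
\label{sec:three}

Throughout this section $|k|\ge4$, and dividers are formed from points of size $2$. We first collect some consequences of the elementary laws and (S$_3$) alone.

\begin{lemma}\label{lem:scale}
For all nonzero $c$ and $g$,
\[ \exists w\,\big(c[w,p]-c[w,z]\big)\sim[z=p],\qquad \exists z\,\big([z=p]+g[z,u]\big)\sim g[p,u]. \]
\end{lemma}

\begin{proof}
We claim that $\exists z\,\exists w\,\big(c[w,p]-c[w,z]+g[z,u]\big)\sim g[p,u]$. If $g=c$ this is (E4). Otherwise, eliminating $z$ joins $w$ to $u$ by the conductance $g'=cg/(c-g)$. Since $c+g'=c^2/(c-g)\ne0$ and $w$ has three neighbors, we can eliminate $w$. By \eqref{eq:square} the result is $\frac{cg'}{c+g'}[p,u]=g[p,u]$.

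Taking $c=1$ gives the second assertion. The result does not depend on $c$, so cancelling the series edge gives the first.
\end{proof}

We exploit the freedom to choose $c$ through the following observation.

\begin{lemma}\label{lem:action}
Suppose the additive group of $k$ acts on a set, and elements $F,F'$ satisfy $F'=\lambda\cdot F$ for every $\lambda\ne0$. Then $F'=F$.
\end{lemma}

\begin{proof}
Choose $t\ne0,1$. From $t\cdot F=1\cdot F$ we get $F=(1-t)\cdot F=F'$.
\end{proof}

For bookkeeping, assign each terminal $x$ a \define{position} $\pi_x\in k$, and extend $\pi$ linearly to points. If $x,y,z$ have distinct positions, there is a unique point $p=\alpha x+\beta y$ with position $\pi_z$, and it has size $2$. Define
\[ \dv{z,x,y}=[z=p]. \]
This circuit forces the three potentials to be an affine function of position.

\begin{lemma}\label{lem:symmetry}
Up to $\sim$, the circuit $\dv{z,x,y}$ is symmetric in $x$, $y$ and $z$.
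\end{lemma}

\begin{proof}
Symmetry in $x$ and $y$ is clear. Put $a=\pi_y-\pi_z$, $b=\pi_z-\pi_x$ and $c=\pi_x-\pi_y$, so that $p=-(ax+by)/c$. For $\lambda\ne0$ let
\[ S_\lambda=\exists w\,\big(\lambda a[w,x]+\lambda b[w,y]+\lambda c[w,z]\big). \]
Lemma \ref{lem:scale} with scale $-\lambda c$, together with \eqref{eq:fork}, gives the first of the relations
\[ \dv{z,x,y}\sim S_\lambda+\lambda\frac{ab}{c}[x,y],\qquad \dv{x,y,z}\sim S_\lambda+\lambda\frac{bc}{a}[y,z], \]
and the second follows by permuting the letters cyclically. So for every $\lambda\ne0$,
\[ \dv{x,y,z}\sim\dv{z,x,y}+\lambda\frac{bc}{a}[y,z]-\lambda\frac{ab}{c}[x,y]. \]
By (E2), adding these two edges defines an action of $\lambda\in k$ on equivalence classes. Now apply Lemma \ref{lem:action}.
\end{proof}

Four terminals with distinct positions thus carry four dividers, one for each triple.

\begin{lemma}\label{lem:flip}
The sum of any two of these four dividers is equivalent to the sum of the other two.
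\end{lemma}

\begin{proof}
Call the terminals $x_1,\dots,x_4$, with indices modulo $4$, and put $D_i=\dv{x_i,x_{i-1},x_{i+1}}$. As the numbering is arbitrary, it suffices to show $D_1+D_3\sim D_2+D_4$. Let
\[ r_i=\pi_{x_{i+1}}-\pi_{x_i},\qquad d_i=r_{i-1}+r_i,\qquad \rho_i=r_{i-1}r_i/d_i . \]
These are all nonzero, and $d_{i+2}=-d_i$. The point defining $D_i$ is $(r_ix_{i-1}+r_{i-1}x_{i+1})/d_i$. So for $\lambda\ne0$, Lemma \ref{lem:scale} with scale $1/(\lambda\rho_i)$ gives
\[
D_i\sim\exists w\,\Big(\frac{1}{\lambda r_{i-1}}[w,x_{i-1}]+\frac{1}{\lambda r_i}[w,x_{i+1}]-\frac{1}{\lambda d_i}[x_{i-1},x_{i+1}]-\frac{1}{\lambda\rho_i}[w,x_i]\Big).
\]
This is a triangle with an impedance $-\lambda\rho_i$ in series at one corner. In $D_i+D_{i+2}$ the two edges between $x_{i-1}$ and $x_{i+1}$ cancel. Writing $Q_\lambda$ for the square whose edge from $x_i$ to $x_{i+1}$ has impedance $\lambda r_i$, we obtain
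\[ D_1+D_3\sim (Q_\lambda)^{-\lambda(\rho_1,0,\rho_3,0)},\qquad D_2+D_4\sim (Q_\lambda)^{-\lambda(0,\rho_2,0,\rho_4)} . \]
Hence $D_2+D_4\sim(D_1+D_3)^{\lambda(\rho_1,-\rho_2,\rho_3,-\rho_4)}$ for every $\lambda\ne0$, and Lemma \ref{lem:action} applies.
\end{proof}

We now bring in the doubling law, to show that two copies of a divider have the same output. This is the step that needs four elements in $k$.

\begin{lemma}\label{lem:copy}
If \textup{(D)} holds, then $[z=p]+[z'=p]\sim[z=p]+[z=z']$.
\end{lemma}

\begin{proof}
Take four terminals with distinct positions. Let $F$ be the sum of two of their dividers, and $F'$ the sum of the other two. By \eqref{eq:idempotent} and Lemma \ref{lem:flip},
\[ F\sim F+F\sim F+F' . \]
The right side does not depend on the choice of $F$. So \emph{any} pair of the four dividers may be exchanged for any other pair.

Write $p=(1-t)x+ty$ with $t\ne0,1$. Give $x$ position $0$, give $y$ position $1$, and give both $z$ and $z'$ position $t$. Introduce a new node $m$ with position outside $\{0,1,t\}$. By Lemma \ref{lem:discard}, an exchange on $\{z',m,x,y\}$, and an exchange on $\{z,m,x,y\}$,
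\begin{align*}
\dv{z,x,y}+\dv{z',x,y}
&\sim\exists m\,\big(\dv{z,x,y}+\dv{z',x,y}+\dv{m,x,y}\big)\\
&\sim\exists m\,\big(\dv{z,x,y}+\dv{m,z',x}+\dv{m,x,y}\big)\\
&\sim\exists m\,\big(\dv{z,x,y}+\dv{m,z',x}+\dv{m,z,x}\big).
\end{align*}
It remains to show that $\exists m\,\big(\dv{m,z,x}+\dv{m,z',x}\big)\sim[z=z']$. Since $z$ and $z'$ have the same position, these dividers are $[m=q]$ and $[m=q']$, where $q=\alpha z+\beta x$ and $q'=\alpha z'+\beta x$ have the same nonzero coefficients. Write them with scales $1$ and $-1$, using Lemma \ref{lem:scale}. Then (E4) at $m$ merges their two internal nodes, leaving
\[ \exists w\,\big([w,q]-[w,q']\big)=\exists w\,\big(\alpha[w,z]-\alpha[w,z']\big)-\alpha\beta[z,x]+\alpha\beta[z',x]. \]
By (E4) the first term is equivalent to $[z=z']$, and then the last two edges cancel.
\end{proof}

\begin{proof}[Proof of completeness in Theorem \ref{thm:main} for $|k|\ge4$]
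For $p$ of size $2$ and $c\ne0$, Lemmas \ref{lem:copy} and \ref{lem:scale} give
\begin{align*}
[z=p]+c[z,u]&=\exists z'\,\big([z=p]+[z=z']+c[z',u]\big)\\
&\sim\exists z'\,\big([z=p]+[z'=p]+c[z',u]\big)\ \sim\ [z=p]+c[p,u].
\end{align*}
This is the sliding law, so Propositions \ref{prop:sliding} and \ref{prop:allstars} finish the proof.
\end{proof}

\section{Fewer terminals do not suffice}
\label{sec:lower}

The lower bounds in this section allow equations between circuits of any size. Only the number of terminals is restricted.

\begin{proposition}\label{prop:two}
Over any field, \textup{(S$_3$)} does not follow from the valid equations with at most two terminals.
\end{proposition}

\begin{proof}
A circuit $M$ with at most two terminals has the behavior of exactly one reduced circuit $\overline M$ without internal nodes. Indeed, with fewer than two terminals only one behavior is possible. With two, a behavior amounts to a line in the plane with coordinates $\phi_x-\phi_y$ and $J_x$, so $\overline M$ is $[x=y]$ or $a[x,y]$ for a unique $a\in k$.

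For a set $A$ of internal nodes of a reduced circuit $N$, let $\partial A$ be the set of nodes outside $A$ adjacent to $A$. Call $A$ a \define{patch} if $|\partial A|\le2$. The edges meeting a patch form a circuit $M$ with internal nodes $A$ and terminals $\partial A$. To \define{collapse} $A$, replace $M$ by $\overline M$ and reduce. Call the result $N/A$.

Whenever $M$ is reduced and has at most two terminals, its internal nodes form a patch in $C[M]$ whose collapse is $C[\overline M]$. This has two consequences. First, circuits related by valid equations with at most two terminals are related by collapses and their inverses. Second, if $A\subseteq B$ are patches, then $N/B$ is obtained from $N/A$ by collapsing a patch with at most $|B|-|A|$ nodes. By induction, every collapse is a sequence of collapses of nonempty connected patches. Take the latter as rewriting steps. Each decreases the number of nodes.

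We check that two steps, at patches $A$ and $B$, can be continued to a common result. If one patch contains the other, we have just seen this. If they are disjoint and not adjacent, the two replacements can be made independently. Otherwise, connectedness shows that $\partial A$ meets $B$ and $\partial B$ meets $A$. Then
\[ |\partial(A\cup B)|\le|\partial A\setminus B|+|\partial B\setminus A|\le2, \]
so both $N/A$ and $N/B$ rewrite to $N/(A\cup B)$.

Newman's lemma \cite{Ne} says that in a terminating, locally confluent rewriting system, each equivalence class contains exactly one irreducible element. The star with conductances $1,1,-1$ and the corresponding triangle are distinct and irreducible, so they are inequivalent.
\end{proof}

Over the two smallest fields there are quadratic forms taking the value $1$ on every nonzero vector. Their Gauss sums, as used in knot theory by Goldschmidt and Jones \cite{GJ}, are therefore partition functions of Potts models. We refine these using the random-cluster expansion of Fortuin and Kasteleyn \cite{FK}, viewed as taking values in Deligne's category of partitions \cite{De}.

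\begin{proposition}\label{prop:potts}
Let $d=3$ if $k=\F_3$ and $d=4$ if $k=\F_2$. Then \textup{(S$_{d+1}$)} does not follow from the valid equations with at most $d$ terminals.
\end{proposition}

\begin{proof}
Let $\Par_d$ be the prop whose morphisms $m\to n$ are complex linear combinations of partitions of $m+n$. Partitions compose as corelations, with a factor of $d$ for each discarded block. The object $1$ is a special commutative Frobenius monoid. Since $\Circ_k$ is the prop for such monoids equipped with one endomorphism for each element of $k$ \cite[Prop.\ 7.2]{BCR}, we can define a morphism $\Phi\maps\Circ_k\to\Par_d$ by its values on edges. Put $\zeta=e^{2\pi i/|k|}$, send an edge of impedance zero to the identity, and set
\[ \Phi(a[x,y])=\zeta^a\,\{\{x\},\{y\}\}+(1-\zeta^a)\,\{\{x,y\}\}. \]
Write $M\approx N$ if $\Phi(M)$ is a nonzero scalar multiple of $\Phi(N)$. This is a congruence. We claim that it contains every valid equation with at most $d$ terminals.

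Take $K=\F_3$ with $Q(\xi)=\xi^2$, or $K=\F_2^2$ with $Q(\xi)=\xi_1^2+\xi_1\xi_2+\xi_2^2$. In each case $|K|=d$ and $Q(\xi)=1$ for $\xi\ne0$. Evaluate a partition of $T$ as the function on $K^T$ that is $1$ on the maps constant on each block, and $0$ elsewhere. For a circuit without edges of impedance zero, $\Phi(N)$ evaluates to
\[ f_N(\phi)=\sum_{\psi\maps V\to K,\ \psi\circ\tau=\phi}\ \ \prod_{e\maps x\to y}\zeta^{\,c_eQ(\psi_x-\psi_y)} . \]
Proportionality of these functions, with a nonzero factor, is again a congruence. Laws (E1) and (E2) preserve $f_N$. Laws (E3) and (E4) change it by a factor of $d$; for (E4) this uses $\zeta^a+\zeta^{-a}+d-2=0$ for $a\ne0$. Writing $Q(\xi)=\beta(\xi,\xi)$ with $\beta$ bilinear, the total exponent of $\zeta$ is $\sum_{x,y}\Lambda_{xy}\beta(\psi_x,\psi_y)$. So by \eqref{eq:square}, each (S$_n$) changes $f_N$ by the factor
\[ \sum_{\xi\in K}\zeta^{\sigma Q(\xi)}=1+(d-1)\zeta^\sigma\ne0 . \]
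By Proposition \ref{prop:allstars}, circuits with the same behavior have proportional $f_N$. When $|T|\le d$, every partition of $T$ is the partition into fibers of some map $T\to K$, so evaluation is injective by triangularity. This proves the claim.

Now compare the star with $d+1$ unit conductances and its mesh, which also has unit conductances. Every partition occurring in $\Phi$ of the star has at most one block with more than one element. In $\Phi$ of the mesh, the partition whose only such blocks are $\{x_1,x_2\}$ and $\{x_3,x_4\}$ comes from exactly one term of the expansion, and this term is nonzero. So the two circuits are not related by $\approx$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The upper bounds relied on negative impedances, and they fail without them. Let $\Circ_{RLC}$ be the prop of circuits made of positive resistors, inductors and capacitors, with its black-boxing functor to $\LagRel_{\R(s)}$ \cite[Prop.\ 9.2]{BCR}.

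\begin{proposition}\label{prop:rlc}
For each $n\ge2$, the equation between the star of $n$ unit resistors and its mesh does not follow from the valid equations in $\Circ_{RLC}$ with fewer than $n$ terminals.
\end{proposition}

\begin{proof}
The conductances of an $RLC$ circuit are rational functions that are positive for $s>0$. This property survives parallel combination and elimination. So, working in $\Circ_{\R(s)}$, we can delete or eliminate all internal nodes without any cancellation of edges. The resulting reduced circuit is determined by its behavior. Hence the behavior of an $RLC$ circuit determines which terminals share a node, and which pairs of boundary nodes are joined by a path whose intermediate nodes are internal.

Call a circuit with $n$ terminals \define{centered} if some internal node $v$ is connected to every terminal and lies on every path between distinct terminals. Suppose $C[M]$ is centered at $v$, where $M$ has fewer than $n$ terminals, and let $M'$ have the same behavior as $M$. Simple paths from $v$ to the $n$ terminals meet only at $v$. If $v$ were internal to $M$, each of them would contain a boundary node of $M$, which is impossible. So $v$ is also an internal node of $C[M']$. By the previous paragraph, paths through $M$ can be rerouted through $M'$ and conversely, visiting the same nodes outside the interiors of $M$ and $M'$. Thus $C[M']$ is centered. The star is centered and the mesh is not.
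\end{proof}

\section{Circuits with sources}
\label{sec:sources}

Baez, Coya and Rebro also black-box circuits containing voltage and current sources, obtaining Lagrangian affine relations, which may be empty \cite[Thm.\ 11.5]{BCR}. Take the label set $k+k+k$, whose summands stand for impedances, voltage sources $V_t(x,y)$ and current sources $I_s(x,y)$. The source $V_t(x,y)$ imposes $\phi_y-\phi_x=t$ and $J_x+J_y=0$, while $I_s(x,y)$ imposes $J=s(y-x)$. The circuit $\bot=\exists x\,V_1(x,x)$ has empty behavior.

The following \define{source laws} have at most three terminals, and their validity is immediate from these descriptions. The first four are versions of the classical source transformations.
\begin{enumerate}
\item[(A1)] $V_t(x,y)\sim\exists w\,\big([w,x]-[w,y]+I_t(w,x)\big)$.
\item[(A2)] $I_0(x,y)\sim0$, \quad $I_s(x,x)\sim0$, \quad $I_s(x,y)+I_t(x,y)\sim I_{s+t}(x,y)$,\\ $I_s(x,y)+I_s(y,z)\sim I_s(x,z)$.
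\item[(A3)] $\exists x\,V_t(x,y)\sim0$, \quad $\exists y\,V_t(x,y)\sim0$, \quad $V_t(x,y)+I_s(x,y)\sim V_t(x,y)$.
\item[(A4)] $V_t(x,y)+c[y,u]\sim V_t(x,y)+c[x,u]+I_{ct}(u,x)$.
\item[(A5)] $\exists y\,I_s(x,y)\sim\bot$ for $s\ne0$, and $\bot+e\sim\bot$ when $e$ is $[x=y]$ or a single edge of any kind.
\end{enumerate}

\begin{theorem}\label{thm:sources}
For any field $k$, the equations of Theorem \ref{thm:main} together with the source laws generate the kernel of
\[ \blacksquare\maps\Circ_{k+k+k}\to\mathrm{AffLagRel}_k . \]
In particular, three terminals suffice when $|k|\ge4$.
\end{theorem}

\begin{proof}
By (A1) we can remove the voltage sources from a circuit. By (A2) we can then make every current source start at one chosen node. So up to $\sim$, the current sources matter only through the vector $b=\sum s(y-x)\in k^V$, summed over all sources $I_s(x,y)$. A circuit is now described by $(V,\tau,\Lambda,b)$, and its behavior is given by \eqref{eq:behavior} with $\Lambda\psi+b$ in place of $\Lambda\psi$.

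For an internal node $v$ and $t\in k$, we may replace $b$ by $b+t\Lambda v$. To do so, attach a dangling source $V_t(v',v)$ by (A3), move all other edges from $v$ to $v'$ by (A2)--(A4), and delete the source, which now dangles at $v$. If $\Lambda_{vv}\ne0$, we can thus make $b_v=0$, arrange that no source meets $v$, and eliminate $v$ using Theorem \ref{thm:main}.

Given a circuit $N$, let $L$ be its behavior with $b$ set to zero, and choose $r$ as in Lemma \ref{lem:shear}. Run the procedure of Proposition \ref{prop:allstars} on $N^r$, until the rows of $\Lambda$ at all internal nodes vanish.

If $N$ has nonempty behavior, then $b_v=0$ at the remaining internal nodes, and we delete them. What is left is a mesh with current sources, whose behavior $J=\Lambda\phi+b$ determines $\Lambda$ and $b$. The behavior of $N$ is a translate of $L$, so the same $r$ works for every circuit with this behavior. All such circuits are therefore equivalent.

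If $N$ has empty behavior, then $b_v\ne0$ at some remaining internal node. By (A2) we may assume that $v$ meets just one source $I_{b_v}(x,v)$, and (A5) turns this into $\bot$. Hence $N\sim\bot+N'$ for some $N'$. Using (A5) we delete all edges of $N'$ and separate its terminals, and using (E3) we delete its internal nodes. So $N\sim\bot$.
\end{proof}

\appendix

\section{The doubling law in characteristic two}
\label{sec:char2}

Here we show that the classical laws alone are not always complete. The invariant we use is a weighted form of van Kampen's obstruction to planarity \cite{vK}.

\begin{proposition}
If $k$ has characteristic two and $|k|\ge4$, then \textup{(D)} does not follow from the elementary laws and \textup{(S$_3$)}.
\end{proposition}

\begin{proof}
All circuits without terminals have the same behavior. So by Theorem \ref{thm:main}, it suffices to find one that these laws cannot reduce to the empty circuit.

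Let $N$ be a reduced circuit without terminals, with conductances $c_{uv}$. Call $h\maps V\to k^4$ \define{harmonic} if $\sum_v c_{uv}(h_u-h_v)=0$ for every $u$. For such a map put $F_{uv}=c_{uv}\,h_u\wedge h_v$. Then
\[ F_{uv}=F_{vu},\qquad \sum_vF_{uv}=0,\qquad F_{uv}\wedge F_{uw}=0 . \]
Choose a linear order on $V$ and sum over crossing pairs of edges:
\[ \nu(N,h)=\sum_{a<b<c<d}F_{ac}\wedge F_{bd}\ \in\ {\textstyle\bigwedge^4}k^4 . \]
Transposing two consecutive nodes $u,v$ switches, for disjoint pairs $\{u,a\}$ and $\{v,b\}$, whether they cross, and affects no other pairs. It thus changes $\nu$ by $(\sum_aF_{ua})\wedge(\sum_bF_{vb})=0$. So $\nu$ does not depend on the order. Call $N$ \define{flat} if $\nu(N,h)=0$ for every harmonic $h$. We show that the laws preserve flatness in both directions.

Laws (E1) and (E2) do not change the reduced circuit, and (E3) clearly preserves flatness. In (E4) we may assume that $x$ and $y$ are different nodes, since otherwise the law reduces to (E3). Harmonicity at $v$ says $h_x=h_y$. A harmonic map thus descends to one on the contracted circuit, and every harmonic map on the latter arises in this way, by choosing $h_v$ to ensure harmonicity at $x$. Place $x,v,y$ consecutively. The edges at $v$ cross nothing, and an edge between $x$ and $y$ has $F_{xy}=0$. A crossing between an edge at $x$ and an edge at $y$ contributes zero, and the other crossings survive contraction. So $\nu$ is unchanged.

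An application of (S$_3$) eliminates a node $v$ with at most three neighbors, giving a circuit $N'$. Restriction is a bijection between the harmonic maps on $N$ and on $N'$, and $h_v$ is a linear combination of the values at the neighbors. Let $B$ consist of $v$ and its neighbors, and place $B$ first in the order. Since $h(B)$ spans a space of dimension at most $3$, crossings within $B$ contribute zero for both circuits. Let $F'$ be the analogue of $F$ for $N'$, extended by zero at $v$, and put $G=F-F'$. Then $G$ is supported on pairs in $B$, and
\[ \nu(N,h)-\nu(N',h)=\sum_{b\in B,\ d\notin B}\Big(\sum_{a<b<c}G_{ac}\Big)\wedge F_{bd}. \]
Sum the relation $\sum_cG_{ac}=0$ over all $a<b$. The terms with $c<b$ cancel in pairs, so the inner sum above equals $\sum_{a<b}G_{ab}$. Both this and $F_{bd}$ have a factor $h_b$, so the difference vanishes.

The empty circuit is flat. To find one that is not, choose nonzero $a_0,\dots,a_4$ with sum zero, such as $1,1,1,t,1+t$ with $t\ne0,1$. Give the complete graph on five nodes the conductances $c_{ij}=a_ia_j$. Let $h_1,\dots,h_4$ be a basis of $k^4$, and define $h_0$ by $\sum_i a_ih_i=0$. Then $h$ is harmonic, and each of the five terms of $\nu$ equals $a_1h_1\wedge\dots\wedge a_4h_4$. Their sum is nonzero.
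\end{proof}

\end{document}
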